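# The exact condition for universality of the mean number of real zeros of random trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For centered i.i.d. coefficients, we prove that the mean number of zeros in $[a,b]$ of a random trigonometric polynomial of degree $n$ is asymptotic to $n(b-a)/(\pi\sqrt3)$ if and only if the coefficients satisfy the tail condition defining the domain of attraction of the normal law. We also find the asymptotic mean for every law of infinite variance, and the exact conditions for the weak and strong laws of large numbers.

## 1. Introduction

Let $(a_k,b_k)_{k\ge1}$ be i.i.d. random vectors in $\mathbb R^2$, not a.s. zero. The two coordinates may be dependent. Let $(\theta_k)$ be any real sequence, put $c_k=a_k-ib_k$ and $R=|c_1|$, and set
$$P_n(t)=\sum_{k=1}^n a_k\cos(kt+\theta_k)+b_k\sin(kt+\theta_k)=\operatorname{Re}\sum_{k=1}^n c_ke^{i(kt+\theta_k)} .$$
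Let $Z(f,I)$ be the number of zeros of $f$ in $I$, counted with multiplicity, with $Z(0,I)=0$. The theorems also hold for distinct zeros, with the same proofs. Fix $I=[a,b]\subset[0,2\pi]$ with $a<b$, and put
$$D_n=\frac{\pi\,Z(P_n,I)}{n|I|}.$$
These variables are uniformly bounded, since $P_n$ has at most $2n$ zeros per period. Universality of the mean is the statement
$$\mathbb E D_n\to 1/\sqrt3. \tag{1}$$

### Previous results

Dunnage [8] obtained the constant $1/\sqrt3$ for Gaussian coefficients. Angst and Poly [3] proved (1) for centered i.i.d. coefficients with five moments, under a weak Cramér condition. Flasche [9] proved it, for $\theta_k\equiv0$, for all centered laws of finite variance. To my knowledge this is the weakest hypothesis under which (1) was known. With $2+\varepsilon$ moments, O. Nguyen and Vu [14] obtained a power-saving error term. Recent extensions to dependent coefficients [1] and non-analytic signals [2] also require at least finite variance.

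Angst and Poly [4] proved $D_n\to1/\sqrt3$ a.s. for symmetric laws with four moments. H. Nguyen and Zeitouni [13] proved exponential concentration for bounded and log-Sobolev laws.

For stable domains of attraction, Iksanov, Kabluchko and Marynych [12] proved convergence in law of the zeros in windows of length $O(1/n)$. This does not determine the mean. For Kac's algebraic polynomials, Ibragimov and Maslova [11] showed that the normal domain of attraction suffices for universality.

### New results

Consider the condition
$$x^2\,\mathbb P(R>x)=o\big(\mathbb E\min(R^2,x^2)\big)\qquad(x\to\infty). \tag{DAN}$$
Equivalently, $\mathbb E[R^2;R\le x]$ is slowly varying. When $a_1$ and $b_1$ have the same non-degenerate law, (DAN) says that this law is in the domain of attraction of the normal law. It allows infinite variance, for example $\mathbb P(R>x)\sim x^{-2}$.

**Theorem 1.** *Suppose that the coefficients are centered: $\mathbb ER<\infty$ and $\mathbb Ec_1=0$. Then (1) holds if and only if (DAN) holds.*

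The next two theorems need no moments. We assume only that
$$\mathbb Ec_1=0\quad\text{or}\quad \mathbb ER^2=\infty. \tag{H}$$
Let $J_\nu$ denote the Bessel functions. Let $U$ be uniform on $[0,1]$, with expectation $\mathbb E_U$, and put
$$\psi(r)=\mathbb E[1-J_0(rR)],\qquad L=L_\tau=\sqrt{1+\tau^2U^2},$$
$$\kappa(\lambda)=\frac2\pi\int_0^\infty\left(\int_0^\infty\Big[e^{-\lambda\psi(r)}-e^{-\lambda\mathbb E_U\psi(rL)}\Big]\frac{dr}r\right)\frac{d\tau}{\tau^2}. \tag{2}$$

**Theorem 2.** *Under (H), $\mathbb ED_n=\kappa(n)+o(1)$ and $\liminf\mathbb ED_n\ge1/2$. If $\mathbb P(R>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$, then*
$$\mathbb ED_n\to\kappa_\alpha=\frac2{\pi\alpha}\int_0^\infty\log\left(\int_0^1(1+\tau^2u^2)^{\alpha/2}du\right)\frac{d\tau}{\tau^2}.$$
*The constant $\kappa_\alpha$ increases strictly from $1/2$ to $1/\sqrt3$ as $\alpha$ runs over $(0,2)$. If the tail is slowly varying, then $D_n$ converges in law to the uniform distribution on $[0,1]$.*

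**Theorem 3.** *Assume (H).*

*(a) $D_n$ converges in probability to a constant if and only if (DAN) holds. The constant is then $1/\sqrt3$.*

*(b) $D_n\to1/\sqrt3$ a.s. if and only if $\mathbb ER^2<\infty$. If $\mathbb ER^2=\infty$, then $1$ is a.s. a limit point of $(D_n)$.*

So whenever the variance is infinite, all but $o(n)$ of the $2n$ zeros are real along a random subsequence.

We obtain no rates of convergence. We also leave open whether (1) alone implies (DAN) when $\mathbb ER=\infty$ and the tail is not regularly varying.

Throughout, $\|f\|_2^2=\frac1{2\pi}\int_0^{2\pi}|f|^2$, and $\Rightarrow$ denotes convergence in law.

## 2. From local limits to zero counts

As in [4], we observe a polynomial near a uniformly chosen point. We show that qualitative convergence of this local picture determines the number of zeros, without any quantitative small-ball estimate.

The first lemma is a dyadic variant of an argument of Nguyen and Zeitouni [13], who used interpolation and Bernstein's inequality to show that clustered zeros make a polynomial small.

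**Lemma 4.** *Let $p\not\equiv0$ be a real trigonometric polynomial of degree at most $n$, and let $m\ge1$ be an integer. Call a half-open dyadic subinterval $Q$ of $[0,2\pi)$ crowded if $Z(p,Q)\ge m$ and $Z(p,Q)>12n|Q|$. The union $E$ of the crowded intervals satisfies*
$$Z(p,E)\le24n|E|,\qquad\int_Ep^2\le2\cdot4^{-m}\int_0^{2\pi}p^2 .$$

*Proof.* The interval $[0,2\pi)$ is not crowded, and $E$ is the disjoint union of the maximal crowded intervals. Let $Q$ be one of them, and put $N=Z(p,Q)$. Its parent has at least $m$ zeros and is not crowded, so $N\le24n|Q|$. This gives the first bound.

By Rolle's theorem $p^{(N-1)}$ vanishes in $Q$, so $\sup_Q|p^{(N-1)}|\le|Q|^{1/2}\|p^{(N)}\|_{L^2(Q)}$. Hermite interpolation at $N-1$ zeros then gives
$$\|p\|_{L^2(Q)}\le\frac{(n|Q|)^N}{(N-1)!}\|n^{-N}p^{(N)}\|_{L^2(Q)}\le2^{-N}\|n^{-N}p^{(N)}\|_{L^2(Q)},$$
because the prefactor is at most $N(e/12)^N\le 2^{-N}$. Square this and sum over the intervals with a given $N$, using $\|p^{(N)}\|_2\le n^N\|p\|_2$. Then sum over $N\ge m$. ∎

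Call a stationary real process $X$ *regular* if its paths are real-analytic, $\mathbb P(X(0)=0)=0$, and it a.s. has no multiple real zero. Put $\rho(X)=\mathbb EZ(X,[0,1])$.

Let $p_n$ be deterministic real trigonometric polynomials of degree at most $n$, with $n$ ranging over an infinite set. We say that $p_n$ *converges locally* to $X$ if:

- $\sup_n\|p_n\|_2<\infty$;
- for $T$ uniform on any bounded interval $B$, the finite-dimensional laws of $s\mapsto p_n(T+s/n)$ converge to those of $X$.

For a finite sum $q(u)=\sum_l\lambda_le^{ius_l}$ with real $\lambda_l,s_l$, write $p_n^q(t)=\sum_l\lambda_lp_n(t+s_l/n)$. This operation multiplies the $k$th Fourier coefficient by $q(k/n)$, so
$$\mathbb E\,|p_n^q(T)|^2\le C_B\sup_{[0,1]}|q|^2\,\|p_n\|_2^2. \tag{3}$$
Hence local convergence need only be tested on countably many pairs $(B,q)$. It is also unaffected by perturbations of degree at most $n$ and $L^2$ norm $o(1)$.

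**Proposition 5.** *If $p_n$ converges locally to a regular process $X$, then $Z(p_n,I)/(n|I|)\to\rho(X)$. Moreover $\rho(X)\le1/\pi$, and*
$$\rho(X)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\mathbb E\big[|X'(0)|;\,|X(0)|<\varepsilon\big]. \tag{4}$$

*Proof.* By Parseval's identity, the processes $p_n(T+\cdot/n)$ have bounded second moments in the Sobolev space $H^2[0,1]$. This space embeds compactly in $C^1[0,1]$, so the processes converge in law in $C^1[0,1]$. The zero count is locally constant near any function that has only simple zeros and none at the endpoints. Therefore $N_n(t)=Z(p_n,[t,t+1/n])$ satisfies $N_n(T)\Rightarrow Z(X,[0,1])$.

We next prove uniform integrability. Take the dyadic generation whose cells have length in $[1/n,2/n)$. Modulo $2\pi$, each window $[t,t+1/n]$ lies in the cell of $t$ and the next one. For $m\ge24$, any cell with more than $m$ zeros is crowded. Lemma 4 and Chebyshev's inequality give
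$$\int_0^{2\pi}(N_n-2m)_+\le\frac4nZ(p_n,E)\le96|E|\le96\,\big|\{t\in[0,2\pi]:|p_n(t)|\le2^{-m/2}\}\big|+C2^{-m}.$$
The upper limit in $n$ is at most $C\,\mathbb P(|X(0)|\le2^{-m/2})+C2^{-m}$, which tends to $0$ as $m\to\infty$.

Thus $\int_BN_n\to|B|\rho(X)$ for every $B$. For $n\ge1/\varepsilon$,
$$\int_a^{b-\varepsilon}N_n\le\frac{Z(p_n,I)}n\le\int_{a-\varepsilon}^bN_n ,$$
which proves the first assertion. Taking $B=[0,2\pi]$ gives $\rho(X)\le1/\pi$.

Let $S$ be the number of sign changes of $X'$ in $(0,1)$. This count is lower semicontinuous on $C^1[0,1]$, and $p_n'$ has at most $2n$ sign changes per period. Hence $\mathbb ES\le1/\pi$. Kac's integral $\frac1{2\varepsilon}\int_0^1|X'|\mathbf 1_{|X|<\varepsilon}$ is at most $S+1$ and tends a.s. to $Z(X,[0,1])$. Dominated convergence and stationarity give (4). ∎

## 3. The possible limit laws

Let $\mathcal W$ be the set of sequences $w_1\ge w_2\ge\dots\ge0$ with $\sum w_j^2\le1$. It is compact in the product topology. Put $\sigma=\sigma(w)=(1-\sum w_j^2)^{1/2}$.

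Let $G$ be the centered stationary Gaussian process with covariance $\sin s/s$. Let $\phi_j$ be independent uniform angles, independent of $G$. For $w\in\mathcal W$ and $u\in(0,1]^{\mathbb N}$, define
$$X_{w,u}(s)=\sqrt2\sum_jw_j\cos(u_js+\phi_j)+\sigma G(s),\qquad K(w,u)=\pi\rho(X_{w,u}).$$
The series is an $L^2$-bounded martingale in the Bergman space of every disc, so the paths are entire. Also
$$\mathbb Ee^{i\sum_l\lambda_lX_{w,u}(s_l)}=\Phi_q(w,u):=e^{-\frac{\sigma^2}2\int_0^1|q|^2}\prod_jJ_0\big(\sqrt2w_j|q(u_j)|\big).$$

*Each $X_{w,u}$ is regular.* For $w=0$ this is Bulinskaya's lemma, and Rice's formula gives $K(0,u)=1/\sqrt3$.

For $w\neq0$, write $X=A\cos(u_1s+\phi_1)+Y(s)$ with $A>0$, and condition on $Y$. Clearly $X(0)$ has no atoms. A multiple zero $s$ determines $\phi_1$ and satisfies $Y(s)^2+u_1^{-2}Y'(s)^2=A^2$. If this equation has countably many solutions, we are done. Otherwise it holds identically, and differentiation leaves two cases:

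- $Y\equiv\pm A$. This has probability zero, since $Y(0)$ is zero or atomless.
- $Y=A\cos(u_1s+\phi')$. Then only $\phi_1=\phi'+\pi$ gives a multiple zero.

This proves regularity. From now on, $\mathbf U=(U_j)$ is a sequence of independent uniform variables on $[0,1]$.

**Proposition 6.** *For $n$ in an infinite set, let $\gamma=\gamma^{(n)}\in\mathbb C^n$ be deterministic unit vectors with $|\gamma_1|\ge\dots\ge|\gamma_n|$. Suppose that*
$$n^{-1/2}\sum_j\gamma_j\to0,\qquad|\gamma_j|\to w_j\ \text{ for each }j. \tag{5}$$
*Let $(k_1,\dots,k_n)$ be a uniform permutation of $1,\dots,n$, and put $p_n(t)=\sqrt2\operatorname{Re}\sum_j\gamma_je^{i(k_jt+\theta_{k_j})}$. Then*
$$\frac{\pi Z(p_n,I)}{n|I|}\Rightarrow K(w,\mathbf U).$$

*Proof.* Fix $B$ and $q$.

*Step 1: the phases decouple.* We claim that, in probability,
$$\frac1{|B|}\int_Be^{ip_n^q(t)}dt-\prod_jJ_0\big(\sqrt2|\gamma_j||q(k_j/n)|\big)\to0. \tag{6}$$
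Put $\beta_j=\gamma_j-\frac1n\sum_l\gamma_l$. Then $\sum\beta_j=0$, $\|\beta\|\le1$ and $\|\beta-\gamma\|\to0$.

Consider two types of random vector $\zeta$, independent of the permutation. In type 1, $\zeta_k=e^{i(kT+\theta_k)}$ with $T$ uniform on $B$. In type 2, the $\zeta_k$ are independent and uniform on the unit circle. Let $F_1$ and $F_2$ be the corresponding averages over $\zeta$ of
$$\exp\Big(i\sqrt2\operatorname{Re}\sum_j\beta_jq(k_j/n)\zeta_{k_j}\Big).$$
By orthogonality, $F_1$ and $F_2$ differ by $o(1)$ from the two terms of (6).

For $\mu,\nu\in\{1,2\}$, take independent $\zeta,\zeta'$ of these types. Then
$$\mathbb EF_\mu\overline{F_\nu}=\mathbb E\exp\Big(i\operatorname{Re}\sum_j\beta_jd_{k_j}\Big),\qquad d_k=\sqrt2q(k/n)(\zeta_k-\zeta_k').$$
For continuous $f$ and integers $(l,l')\ne(0,0)$, orthogonality gives
$$\mathbb E\Big|\frac1n\sum_kf(k/n)\zeta_k^l(\zeta'_k)^{l'}\Big|^2=O(1/n).$$
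So the points $(k/n,\zeta_k,\zeta_k')$ equidistribute in probability. The empirical measure of $(d_k)$ therefore converges in probability to a compactly supported law that does not depend on the types.

We now use a coupling in the spirit of Hájek [10]. Let $\xi_1,\dots,\xi_n$ be an i.i.d. sample from this law, independent of $d$. Choose $(k_j)$ uniformly among the permutations minimizing $\sum_j|d_{k_j}-\xi_j|^2$. Given $d$, the pairs $(k_j,\xi_j)$ are exchangeable. Thus the permutation is uniform and independent of $d$, as required.

Put $Y_j=d_{k_j}-\xi_j$. Then $\mathbb E|Y_1|^2$ is the expected squared Wasserstein distance between the two empirical measures. These lie in a fixed disc and have the same limit, so $\mathbb E|Y_1|^2\to0$. By exchangeability and $\sum\beta_j=0$,
$$\mathbb E\Big|\sum_j\beta_jY_j\Big|^2=\|\beta\|^2\big(\mathbb E|Y_1|^2-\mathbb EY_1\overline{Y_2}\big)\le2\mathbb E|Y_1|^2\to0 .$$
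All four numbers $\mathbb EF_\mu\overline{F_\nu}$ therefore agree up to $o(1)$. Hence $\mathbb E|F_1-F_2|^2\to0$, which proves (6).

*Step 2: the limit.* Now realize $k_j$ as the rank of $U_j$ among $U_1,\dots,U_n$. By the Glivenko–Cantelli theorem, $\max_j|k_j/n-U_j|\to0$ a.s.

We have $\sum_{j>M}|\gamma_j|^4\le1/M$ and $J_0(x)=e^{-x^2/4}+O(x^4)$. So the product of the factors with $j>M$ in (6) equals
$$\exp\Big(-\tfrac12\sum_{j>M}|\gamma_j|^2|q(U_j)|^2\Big)+O(1/M)+o(1).$$
The sum has variance $O(1/M)$, and its mean tends to $(1-\sum_{j\le M}w_j^2)\int_0^1|q|^2$. Letting $n\to\infty$ and then $M\to\infty$, we find that both terms of (6) tend to $\Phi_q(w,\mathbf U)$ in probability.

Every subsequence therefore has a further subsequence along which, a.s., $p_n$ converges locally to $X_{w,\mathbf U}$. Proposition 5 completes the proof. ∎

**Lemma 7.** *(a) For each $w$ and almost every $u$, we have $K(w,u)\le1$, and (4) holds for $X_{w,u}$.*

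*(b) The function $\overline K(w)=\mathbb EK(w,\mathbf U)$ is continuous on $\mathcal W$.*

*(c) If $w\ne0$, then $K(w,\mathbf U)$ is not a.s. constant.*

*Proof.* Every $w$ arises in (5). Take the entries $w_1,\dots,w_{\lfloor\sqrt n\rfloor}$, complete them to a unit vector by entries of equal modulus and alternating sign, and reorder. Part (a) now follows from Step 2 and Proposition 5.

For (b), let $w^i\to w$. For each $i$, choose a vector from the construction for $w^i$, of dimension $n_i\uparrow\infty$, so large that the mean normalized zero count is within $1/i$ of $\overline K(w^i)$. These vectors satisfy (5) with limit $w$. Hence $\overline K(w^i)\to\overline K(w)$.

For (c), suppose first that $\sigma>0$. Let $f$ be the density of $\sigma G(0)$, and put $g(y)=\mathbb E|y+\sigma G'(0)|$, a strictly convex function. By (4), for almost every $u$,
$$K(w,u)=\pi\,\mathbb E\Big[f\Big(\sqrt2\sum w_j\cos\phi_j\Big)\,g\Big(\sqrt2\sum w_ju_j\sin\phi_j\Big)\Big].$$
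The right side is strictly convex in $u_1$, so it is not a.e. constant.

Now let $\sigma=0$. Then $K(w,u)>0$. Otherwise $X=X_{w,u}$ would a.s. have constant sign, giving $\mathbb E|t^{-1}\int_0^tX|=\mathbb E|X(0)|>0$. But the second moment of this average is at most $\sum w_j^2\min(1,4/(u_jt)^2)$, which tends to $0$.

It remains to show that the essential infimum of $K(w,\mathbf U)$ is $0$. If $w_3=0$, then $K$ depends only on $u_1,u_2$, and the claim follows from (a) and $K(w,tu)=tK(w,u)$. If $w_3>0$, the sum of the first three terms of $X(0)$ has an integrable characteristic function, hence a bounded density. Then (4) gives, for $M\ge3$,
$$K(w,u)\le C_w\Big(\sum_{j\le M}u_j+\Big(\sum_{j>M}w_j^2\Big)^{1/2}\Big).$$
This is arbitrarily small with positive probability. ∎

We return to $P_n$. Put $V_n^2=\sum_{k\le n}|c_k|^2$. Let $w^{(n)}\in\mathcal W$ be the decreasing rearrangement of $(|c_k|/V_n)_{k\le n}$, padded with zeros. Set $w^{(n)}=0$ on the event $V_n=0$, whose probability tends to $0$.

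Under (H),
$$\frac{1}{\sqrt n\,V_n}\sum_{k\le n}c_k\to0\quad\text{a.s.}$$
For centered coefficients this follows from the strong law. If $\mathbb ER^2=\infty$, use $V_n^2/n\to\infty$ together with
$$\sum_{k\le n}|c_k|\le nA+V_n\,\#\{k\le n:|c_k|>A\}^{1/2},$$
and let $n\to\infty$ and then $A\to\infty$.

An independent uniform permutation of $c_1,\dots,c_n$ does not change their law. Conditioning, Skorokhod's representation and Proposition 6 therefore give, along any subsequence,
$$w^{(n)}\Rightarrow w\quad\text{implies}\quad D_n\Rightarrow K(w,\mathbf U), \tag{7}$$
where $\mathbf U$ is independent of the random limit $w$.

## 4. Proof of Theorem 3

**Part (a).** O'Brien [15] proved that, for i.i.d. $Y_k\ge0$ not a.s. zero, $\max_{k\le n}Y_k/\sum_{k\le n}Y_k\to0$ in probability if and only if $\mathbb E[Y_1;Y_1\le x]$ is slowly varying. So (DAN) is equivalent to $w^{(n)}\Rightarrow0$. In that case (7) gives $D_n\to1/\sqrt3$ in probability.

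Conversely, suppose that $D_n$ converges in probability to a constant. By (7) and Lemma 7(c), every subsequential limit of $w^{(n)}$ is $0$ a.s. Since $\mathcal W$ is compact, $w^{(n)}\Rightarrow0$.

**Part (b), finite variance.** By Proposition 5, it suffices to show that $p_n=P_n/\sqrt n$ a.s. converges locally to $(\mathbb ER^2/2)^{1/2}G$. This is a variant of the functional Salem–Zygmund theorem in [4], and we prove it in our setting.

The norms $\|p_n\|_2$ are a.s. bounded by the strong law. Fix $B$, $q$ and $f\in C_c^2(\mathbb R)$. We must show that
$$F_n=\frac1{|B|}\int_Bf(p_n^q(t))\,dt\to\mathbb Ef(\xi)\quad\text{a.s.},$$
where $\xi$ is centered normal with variance $\frac12\mathbb ER^2\int_0^1|q|^2$.

By (3), $F_n$ is a $Cn^{-1/2}$-Lipschitz function of $(c_1,\dots,c_n)$. Truncating and recentering the coefficients, and applying the strong law to the squared errors, reduces the claim to bounded coefficients.

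For fixed $t$, the variable $p_n^q(t)$ is then a sum of independent centered terms of size $O(n^{-1/2})$, with total variance
$$\frac{\mathbb ER^2}{2n}\sum_k|q(k/n)|^2+\frac1{2n}\operatorname{Re}\Big(\mathbb E[c_1^2]\sum_kq(k/n)^2e^{2i(kt+\theta_k)}\Big).$$
The second term tends to $0$ in $L^2(dt)$. Lindeberg's theorem gives $\mathbb EF_n\to\mathbb Ef(\xi)$.

Talagrand's inequality [16, Theorem 2.1.13] says that a convex 1-Lipschitz function of independent, uniformly bounded complex variables deviates from its mean by more than $x$ with probability at most $Ce^{-cx^2}$. The function $f$ is a difference of two convex Lipschitz functions, so $F_n$ is a difference of two convex $Cn^{-1/2}$-Lipschitz functions. Hence $\mathbb P(|F_n-\mathbb EF_n|>\varepsilon)\le Ce^{-c\varepsilon^2n}$, and the Borel–Cantelli lemma finishes the proof.

**Part (b), infinite variance.** Put $S_n=1+V_n^2$. We use the fact, due to Kesten, that
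$$\limsup_n|c_{n+1}|^2/S_n=\infty\quad\text{a.s.} \tag{8}$$
Here is a short proof. Fix $A>0$. The function $M(x)=\mathbb E\min(R^2,Ax)$ is concave and unbounded, with right derivative $A\,\mathbb P(R^2>Ax)$. Let $E_n=\{|c_{n+1}|^2>AS_n\}$ and $\mathcal F_n=\sigma(c_1,\dots,c_n)$. Concavity of $\log M$ gives
$$\mathbb E\Big[\mathbf 1_{E_n^c}\log\frac{M(S_{n+1})}{M(S_n)}\,\Big|\,\mathcal F_n\Big]\le A\,\mathbb P(E_n\mid\mathcal F_n).$$
On the event that only finitely many $E_n$ occur, the right side is a.s. summable, by the conditional Borel–Cantelli lemma. The nonnegative increments on the left are then a.s. summable too, so $M(S_n)$ stays bounded. Since $S_n\to\infty$, this event is null, and (8) follows.

By (8), along a random subsequence, $\sqrt2P_n/V_n$ is within $o(1)$ in $L^2$ of $\sqrt2\cos(nt+\vartheta_n)$ for some phases $\vartheta_n$. It therefore converges locally to $\sqrt2\cos(s+\phi_1)$. Proposition 5 gives $D_n\to1$ along this subsequence. ∎

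*Remark.* Suppose that $\theta_k\equiv0$ and that $c_1$ is non-constant, with finite variance and nonzero mean. The mean contributes to $P_n/\sqrt n$ a term that is bounded in $L^2$ and tends to $0$ locally uniformly off $2\pi\mathbb Z$. So again $D_n\to1/\sqrt3$ a.s. For the classical model, every non-constant coefficient law is thus covered.

## 5. Proof of Theorem 2

We will use the identity
$$\frac2\pi\int_0^\infty\log\sqrt{1+\tau^2x^2}\,\frac{d\tau}{\tau^2}=x\qquad(x\ge0). \tag{9}$$

**Finite sums.** Let $w$ have finite support, with $\sigma(w)=0$, and let $X=X_{w,u}$. The characteristic function of $(X(0),X'(0))$ is
$$\chi(\xi,\eta)=\prod_jJ_0\Big(\sqrt2w_j\sqrt{\xi^2+u_j^2\eta^2}\Big).$$
Define
$$h(\tau)=\int_0^\infty[\chi(r,0)-\chi(r,\tau r)]\frac{dr}r,\qquad H(w,u)=\frac2\pi\int_0^\infty h(\tau)\frac{d\tau}{\tau^2}.$$
The function $x\mapsto J_0(\sqrt x)$ is $\frac14$-Lipschitz, and $|J_0(x)|\le(1+cx^2)^{-1/4}$ for some $c>0$. So the bracket is $O(\min(\tau^2r^2,r^{-1/2}))$, uniformly in $w$ and $u$. In particular, expectations may be taken inside the integral defining $h$.

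Put $W_\tau=\sum_jw_j(1+\tau^2u_j^2)^{1/2}e^{i\phi_j}$. By rotation invariance, $\chi(r,\tau r)=\mathbb EJ_0(\sqrt2r|W_\tau|)$. Jensen's formula $\mathbb E\log|z+xe^{i\phi_1}|=\log\max(|z|,x)$ shows that $\log|W_\tau|$ is integrable, with mean nondecreasing in each amplitude. Frullani's integral gives $h(\tau)=\mathbb E\log|W_\tau|-\mathbb E\log|W_0|$. Consequently
$$0\le h(\tau)\le\log\sqrt{1+\tau^2},\qquad0\le H\le1. \tag{10}$$

We claim that $K(w,u)=H(w,u)$ for almost every $u$ when $w_4>0$. Since $|y|=\frac2\pi\int_0^\infty(1-\cos\eta y)\eta^{-2}d\eta$, the measure $\mathbb E[|X'(0)|;X(0)\in\cdot\,]$ has Fourier transform
$$\xi\mapsto\frac2\pi\int_0^\infty\frac{\chi(\xi,0)-\chi(\xi,\eta)}{\eta^2}\,d\eta .$$
Telescoping the product bounds the numerator by $C_w\min(1,\eta^2)(1+|\xi|)^{-3/2}$. The measure therefore has a continuous density, whose value at $0$ is $\rho(X)$ by (4). Fourier inversion and the substitution $\eta=\tau\xi$ prove the claim.

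**Poissonization.** Let $N$ be an independent Poisson variable with mean $\lambda$. Take $w=w^{(N)}$ and $u=\mathbf U$, and set $h=H=0$ if $V_N=0$. The function $h$ is unchanged by a common rescaling of the amplitudes, and
$$\mathbb E\prod_{j\le N}J_0\Big(r|c_j|\sqrt{1+\tau^2U_j^2}\Big)=e^{-\lambda\mathbb E_U\psi(rL)} .$$
So (2) converges. Since $\mathbb P(w_4^{(N)}>0)\to1$ as $\lambda\to\infty$,
$$\kappa(\lambda)=\mathbb EH(w^{(N)},\mathbf U)=\mathbb E\overline K(w^{(N)})+o(1).$$

For $m\le m'$, exchangeability gives $\mathbb E[1-V_m^2/V_{m'}^2;\,V_{m'}>0]\le1-m/m'$. Also $N/\lambda\to1$ in probability, and decreasing rearrangement is a contraction in $\ell^2$. Hence $w^{(N)}-w^{(\lfloor\lambda\rfloor)}\to0$ in probability. By compactness, (7) and Lemma 7(b),
$$\mathbb ED_{\lfloor\lambda\rfloor}=\kappa(\lambda)+o(1). \tag{11}$$

**The lower bound.** Repeat the computation of $\mathbb Eh(\tau)$ with all the $u_j$ equal to one uniform variable $U$. Then $h(\tau)=\log L$ unless $V_N=0$. Subtracting and using (9), we obtain
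$$\kappa(\lambda)=\frac{1-e^{-\lambda\mathbb P(R>0)}}2+\frac2\pi\int_0^\infty\!\!\int_0^\infty\Big[\mathbb E_Ue^{-\lambda\psi(rL)}-e^{-\lambda\mathbb E_U\psi(rL)}\Big]\frac{dr}r\frac{d\tau}{\tau^2}. \tag{12}$$
The integrand is nonnegative by convexity, so $\liminf\mathbb ED_n\ge1/2$.

**Regularly varying tails.** Let $0<\alpha<2$. The function $1-\psi$ is the characteristic function of the symmetric variable $R\cos\phi_1$, whose tail is regularly varying with index $-\alpha$ by Breiman's lemma. Hence $\psi$ is regularly varying at $0$ with index $\alpha$ [6, §8.1].

Choose $r_\lambda\to0$ with $\lambda\psi(r_\lambda)=1$, fix $\tau$, and substitute $r=r_\lambda s$ in (2). The inner integral tends to
$$\int_0^\infty\big[e^{-s^\alpha}-e^{-s^\alpha\mathbb E_UL^\alpha}\big]\frac{ds}s=\frac1\alpha\log\mathbb E_UL^\alpha .$$
Indeed, Potter's bounds give domination on $r\le r_0$, for a small fixed $r_0$. On $r\ge r_0$ we have $\psi\ge c>0$, so the integrand is at most $\lambda e^{-c\lambda}|\psi(r)-\mathbb E_U\psi(rL)|$ in modulus. The last factor is integrable for $dr/r$, since $\int_0^\infty|J_0(r)-J_0(rL)|\,dr/r\le C+\log L$.

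By (10) we may pass to the limit in the outer integral, so $\kappa(\lambda)\to\kappa_\alpha$. Strict monotonicity of $\kappa_\alpha$ is the power mean inequality, and the endpoint values follow from (9).

Finally, Darling [7] proved that, for nonnegative i.i.d. variables with a slowly varying tail, the ratio of the maximum to the sum tends to $1$ in probability. In that case $w^{(n)}\Rightarrow w=(1,0,0,\dots)$. Since $K(w,u)=u_1$, (7) gives the last assertion. ∎

## 6. Proof of Theorem 1

Sufficiency follows from Theorem 3(a), because $D_n$ is bounded. For necessity, assume $\mathbb ER<\infty$ and (1). Put $\delta=1/\sqrt3-1/2$ and
$$\Delta(y)=\frac2\pi\int_0^\infty\!\!\int_0^\infty\Big[\min\big(\mathbb E_U\psi(rL),y\big)-\mathbb E_U\min\big(\psi(rL),y\big)\Big]\frac{dr}r\frac{d\tau}{\tau^2}. \tag{13}$$
The integrand is nonnegative. Since $1-e^{-\lambda x}=\lambda^2\int_0^\infty e^{-\lambda y}\min(x,y)\,dy$, equations (11) and (12) give $\lambda^2\int_0^\infty e^{-\lambda y}\Delta(y)\,dy\to\delta$. By Karamata's Tauberian theorem [6, §1.7],
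$$\int_0^y\Delta\sim\delta y^2/2\qquad(y\to0). \tag{14}$$

The function $\psi$ need not be monotone. We show that, at any level $y$ which $\psi$ crosses only once, the tail of $R$ pushes $\Delta(y)$ below $\delta y$. We then use $\mathbb ER<\infty$ to find enough such levels.

Write $v=1-J_0$, so that $v'=J_1$. We use the following classical facts [17]:

- The first two positive zeros of $J_1$ are $j_1=3.83\ldots$ and $7.01\ldots$. The first positive zero of $J_2$ is $5.13\ldots$.
- $J_0\ge-0.41$ everywhere, and $J_0\le0.31$ on $[j_1,\infty)$.
- $|J_1(x)|\le\min(x/2,x^{-1/2})$. This follows from $|J_1(x)|\le x/2$ and from $J_1(x)^2\le2/(\pi\sqrt{x^2-1})$ for $x>1$ [17, §13.74].

### Step 1. Levels crossed once

**Lemma 8.** *There is a bounded function $\Gamma\le0$ on $[0,\infty)$, with $\sup_{x\ge x_0}\Gamma(x)<0$ for every $x_0>0$, such that the following holds. If $\psi<y$ on $(0,r_*)$ and $\psi>y$ on $(r_*,\infty)$, then*
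$$\Delta(y)\le\delta y+\mathbb E\,\Gamma(r_*R).$$

*Proof.* Put $\ell=L/\sqrt{1+\tau^2/3}$. Then $\mathbb E_U\ell^2=1$ and $\ell\le\sqrt3$. Define a signed density $\omega$ on $(0,\sqrt3)$ by
$$\int f\omega=\frac2\pi\int_0^\infty\mathbb E_U\Big[\int_1^\ell f(t)\frac{dt}t\Big]\frac{d\tau}{\tau^2}.$$
It is nonnegative for $t>1$ and nonpositive for $t<1$. The sign of $\log\ell$ is that of $U-1/\sqrt3$, so (9) gives
$$\int\omega=-\delta,\qquad\int_1^{\sqrt3}\omega=\mathbb E_U(U-1/\sqrt3)_+<0.09.$$
Also $\int t^2\omega(t)\,dt=0$, because $\mathbb E_U\ell^2=1$.

For $t<1$, the inequality $\ell<t$ is equivalent to $\tau^{-2}<(t^2/3-U^2)/(1-t^2)$. Therefore
$$\omega(t)=-\frac2{\pi t}\,\frac{\mathbb E_U\sqrt{(t^2/3-U^2)_+}}{\sqrt{1-t^2}}=-\frac t{6\sqrt{1-t^2}}\qquad(0<t<1).$$

By scale invariance of $dr/r$, we may replace $L$ by $\ell$ in (13). With $f=\min(\psi,y)$, the hypothesis gives
$$\min\big(\mathbb E_U\psi(r\ell),y\big)\le f(r)+\mathbf 1_{r<r_*}\big(\mathbb E_U\psi(r\ell)-\psi(r)\big).$$
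Moreover,
$$\int_0^\infty[f(r)-f(r\ell)]\frac{dr}r=-y\log\ell,\qquad\int_0^{r_*}[\psi(r\ell)-\psi(r)]\frac{dr}r=\int_1^\ell\psi(r_*t)\frac{dt}t .$$
Both integrals converge absolutely, since $\psi(r)\le r\,\mathbb ER$. This proves the stated inequality with
$$\Gamma(x)=\int v(xt)\,\omega(t)\,dt,$$
a bounded continuous function with $\Gamma(0)=0$.

It remains to check the sign of $\Gamma$. The function
$$\frac{v(x)}{x^2}=\int_0^1s\,\frac{J_1(xs)}{xs}\,ds$$
is strictly decreasing on $(0,5]$, because $(J_1(x)/x)'=-J_2(x)/x$. It is also strictly decreasing on $[j_1,7]$, where $v$ decreases. Since $\pi\sqrt3<7$, for $0<x\le\pi$ we get
$$\Gamma(x)=\int\Big(\frac{v(xt)}{t^2}-v(x)\Big)t^2\omega(t)\,dt<0 .$$
For $x\ge\pi$, Sonine's integral $\int_0^1J_0(xt)\,t(1-t^2)^{-1/2}dt=\sin x/x$ gives
$$\Gamma(x)\le1.41\cdot0.09-\frac16\Big(1-\frac{\sin x}x\Big)\le0.127-\frac16\Big(1-\frac1{2\pi}\Big)<-0.01 .\qquad∎$$

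### Step 2. Good scales exist

Put $m(x)=\min(x^2,\sqrt x)$, so that $|xv'(x)|\le m(x)$. We have
$$v(x)\ge\min\Big(\frac{x^2}5,\frac{16}{25}\Big),\qquad\int_0^x(v')_-\le\Big(\sqrt x-\frac32\Big)_+ . \tag{15}$$
For the first bound, use $v(x)\ge x^2/4-x^4/64$ when $x^2\le16/5$, then the monotonicity of $v$ up to $j_1$, and then $v\ge0.69$. The integral in the second bound vanishes for $x\le j_1$. For $x>j_1$ it equals
$$\tfrac12\int_{j_1}^x(|J_1|-J_1)\le\sqrt x-\sqrt{j_1}+\tfrac12(0.31+0.41)<\sqrt x-\tfrac32 .$$

Define
$$g(x)=\min\Big(\frac{x^2}5,\frac{16}{25}\Big)-\Big(\sqrt x-\frac32\Big)_+-\frac{m(x)}{100},$$
and call $r>0$ *good* if $\mathbb Eg(rR)\ge0$.

The function $g$ is positive on $(0,4/\sqrt5]$ and decreasing afterwards, and
$$\int_0^\infty\frac{g(x)}{x^2}dx=\frac8{5\sqrt5}-\frac23-\frac3{100}>0 .$$
So $\int_0^Xg(x)x^{-2}dx>0$ for every $X>0$. Since $\mathbb ER<\infty$, Fubini's theorem gives, for every $r_0>0$,
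$$\int_0^{r_0}\mathbb Eg(rR)\frac{dr}{r^2}=\mathbb E\Big[R\int_0^{r_0R}\frac{g(x)}{x^2}dx\Big]>0 .$$
Hence there are arbitrarily small good scales.

### Step 3. The tail is negligible at good scales

Put $\Lambda(r)=\mathbb E\min(r^2R^2,1)$. We claim that
$$\mathbb P(rR>1/4)=o(\Lambda(r))\quad\text{as }r\to0\text{ through good scales.} \tag{16}$$

Let $r_i\to0$ be good. Put
$$M_i=\mathbb E\,m(r_iR),\qquad\psi_i(s)=\frac{\psi(r_is)}{M_i},\qquad\Delta_i(y)=\frac{\Delta(M_iy)}{M_i},\qquad A_i=\inf_{s\ge1}\psi_i(s).$$
Then $M_i\to0$, and goodness implies $M_i\le100\Lambda(r_i)$. The function $\Delta_i$ is given by (13) with $\psi_i$ in place of $\psi$.

The function $\psi_i$ is $C^1$ and satisfies $|s\psi_i'(s)|\le\max(\sqrt s,s^2)$. Thus $\psi_i(s)\le2\sqrt s$ for $s\le1$, and $A_i\le2$. By (15) and goodness,
$$\int_0^1(\psi_i')_-\le A_i-\frac1{100}.$$
The image under $\psi_i$ of $\{s\in[0,1]:\psi_i'(s)\le0\}$ has measure at most this integral. So we can choose a level
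$$y_i\in[1/400,\;A_i-1/400]$$
outside that image.

Every solution of $\psi_i(s)=y_i$ lies in $(0,1)$ and has $\psi_i'(s)>0$. There is therefore exactly one solution $s_i$, and $s_i\ge800^{-2}$. Lemma 8 gives, with an absolute constant $c>0$,
$$\Delta_i(y_i)\le\delta y_i-c\,\frac{\mathbb P(r_iR>1/4)}{M_i}. \tag{17}$$

To compare this with (14), we need equicontinuity. For $y\le A_i$, consider the bracket in (13) for $\psi_i$, at the point $(s,\tau)$. It vanishes for $s\ge1$, because $L\ge1$. For $s\le1$ it is at most the oscillation of $\min(\psi_i,y)$ on $[s,s\sqrt{1+\tau^2}]$, and hence at most $C\sqrt s\,m(\tau)$. It is also 1-Lipschitz in $y$. For $y,y'\le A_i$ we therefore have
$$|\Delta_i(y)-\Delta_i(y')|\le\int_0^\infty\!\!\int_0^1\min\big(|y-y'|,\,C\sqrt s\,m(\tau)\big)\frac{ds}s\frac{d\tau}{\tau^2}.$$
The right side does not depend on $i$, and it tends to $0$ with $|y-y'|$ by dominated convergence.

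By (14), for each fixed $0<\eta<1/400$,
$$\frac1\eta\int_{y_i}^{y_i+\eta}\Delta_i=\delta\Big(y_i+\frac\eta2\Big)+o(1).$$
Letting $\eta\to0$ gives $\Delta_i(y_i)=\delta y_i+o(1)$. Together with (17) and $M_i\le100\Lambda(r_i)$, this proves (16).

### Step 4. Good scales propagate

The function $g(4x)-2g(x)$ equals $2.66x^2$ for $x\le1/4$ and is constant for $x\ge9/4$. Hence, for an absolute constant $C$,
$$g(4x)-2g(x)\ge\min(x^2,1)-C\,\mathbf 1_{x>1/4}.$$
Put $x=rR$ and take expectations. By (16), if $r$ is good and small enough, then $4r$ is good.

Since there are arbitrarily small good scales, every interval $[s/4,s]$ with $s$ small contains a good scale $r$. Then
$$\mathbb P(sR>1)\le\mathbb P(rR>1/4)=o(\Lambda(r))=o(\Lambda(s))\qquad(s\to0).$$
With $x=1/s$, this is (DAN). ∎

*Remark.* For regularly varying tails, the relevant local processes are harmonizable stable processes. Their level crossings were studied in [5]; the proof of Theorem 2 does not use that work.
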